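\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gSpin}{\operatorname{\mathbf{Spin}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Indecomposable algebras and invariants of degree 4]
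{Indecomposable algebras and cohomological invariants of degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\gSL_n/\gmu_m$ over an algebraically closed field of characteristic $0$, where $m$ and $n$ are powers of $2$ and $m<n<m^2$. Comparing the trace form with the divided square of the Brauer class, we construct a nonzero degree $4$ cohomological invariant of central simple algebras of degree $n$ and exponent dividing $m$ which vanishes on all decomposable algebras and on all cyclic algebras. We deduce that, for arbitrary $m\mid n$ with $m$ even and $v_2(m)\nmid v_2(n)$, the cohomological invariants of the simple group $\gSL_n/\gmu_m$ are not detected on its abelian subgroups. The smallest example is $\gSL_8/\gmu_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over an algebraically closed field $F$ of characteristic $0$. Following \cite{GMS}, we write $\Inv^d(G)$ for the group of {\em cohomological invariants} of degree $d$, that is, of rules which assign to a $G$-torsor over a field $K\supseteq F$ a class in $H^d(K,\Q/\Z(d-1))$ compatibly with field extensions. For semisimple $G$ the group $\Inv^3(G)$ was expressed in terms of the root datum by Merkurjev \cite{Mer}. It was worked out for $\gSL_n/\gmu_m$ by Bermudez--Ruozzi \cite{BR} and for many non-simple groups by Baek--Devyatov--Zainoulline \cite{BDZ}.

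In higher degrees there is no such description. The usual way to determine the invariants of a group is a {\em splitting principle}: one shows that an invariant which vanishes on torsors coming from abelian subgroups is zero. This is how Serre treats the orthogonal and the symmetric groups in \cite{GMS}. For finite groups in general the principle is false, as the unramified Brauer classes of Saltman \cite{Sa} show. For central simple algebras of degree $4$ it holds: by a theorem of Rost (see Berhuy \cite{Be}), a mod $2$ invariant which vanishes on cyclic algebras and on biquaternion algebras is zero.

In the present paper we show that it breaks down in degree $8$, and in a strong form. A torsor under $\gSL_n/\gmu_m$ gives an algebra of degree $n$ and exponent dividing $m$, and all such algebras occur. Call an algebra {\em decomposable} if it is a tensor product of two central simple algebras of degree greater than $1$. We prove that

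$\bullet$ If $m$ and $n$ are powers of $2$ with $m<n<m^2$, then there is a nonzero invariant $\Delta$ of degree $4$ of algebras of degree $n$ and exponent dividing $m$ which vanishes on every decomposable algebra and on every cyclic algebra (Theorem~\ref{thm:main}).

$\bullet$ If $m\mid n$ are arbitrary, $m$ is even and the $2$-adic valuation $v_2(m)$ does not divide $v_2(n)$, then $\gSL_n/\gmu_m$ has a nonzero invariant whose restriction to every abelian subgroup is zero (Theorem~\ref{thm:abelian}).

The cohomological obstructions to decomposability of Karpenko \cite{Kar} and Merkurjev--Neshitov--Zainoulline \cite{MNZ} have degree $3$. They lie in the quotient of $H^3(K,\Q/\Z(2))$ by $K^\times\cup[A]$, a group which depends on the algebra $A$. In contrast, $\Delta(A)$ is a class in $H^4(K,\Z/2\Z)$ with no indeterminacy.

The invariant $\Delta$ is the difference of two invariants of known type (Section~\ref{sec:two}). One comes from the trace form, as in Rost--Serre--Tignol \cite{RST}. The other is a divided power of the Brauer class, as in Kahn \cite{Ka00} and Baek--Merkurjev \cite{BM}. Since they agree on the algebras that one can write down by symbols, the problem is to tell them apart. We take a residue, which is a degree $3$ invariant of a {\em disconnected} group, the centralizer of an element of order $m$. We show that the residue is nonzero by computing Dynkin indices (Sections~\ref{sec:cent} and~\ref{sec:res}). The link between the Arason invariant and codimension $2$ cycles used here goes back to Rost and to \cite{EKLV}, and the computation with orbit sums is modelled on \cite[Part~II, \S11]{GMS} and \cite[\S6]{BDZ}.

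An unramified invariant of positive degree vanishes on all abelian subgroups, and a nonzero one would show that $BG$ is not retract rational. Our result stops short of this: $\Delta$ is ramified, so it does not decide the rationality problem for $\gSL_n/\gmu_m$.

\section{Cohomology and invariants of degree 3}\label{sec:three}

In this section we fix the notation and give a criterion for a degree $3$ invariant to be nonzero. All fields contain $F$.

\subsection{Galois cohomology}\label{par:coh}
Fix a compatible system of primitive roots of unity in $F$. By the norm residue theorem \cite{Vo} we can identify
\[
H^d(K):=H^d(K,\Q/\Z(d-1))=K^M_d(K)\otimes\Q/\Z,
\]
and $H^d(K,\Z/N\Z)$ is the $N$-torsion subgroup of $H^d(K)$. In particular, $\Br(K)=H^2(K)$, and we normalize the symbol algebra $(a,a')_k$ so that its class is $\frac1k\{a,a'\}$. We call an element of $K^M_d(K)\otimes\Q$ {\em integral} if it comes from $K^M_d(K)$. Thus $H^d(K)$ is the quotient of $K^M_d(K)\otimes\Q$ by the integral elements.

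Let $I^d(K)$ be the $d$-th power of the fundamental ideal of the Witt ring. By \cite{OVV} there is a homomorphism
\[
e_d\colon I^d(K)\to H^d(K),\qquad \pf{a_1,\ldots,a_d}\mapsto \tfrac12\{a_1,\ldots,a_d\},
\]
whose kernel is $I^{d+1}(K)$. Let $\partial\colon H^d(K((t)))\to H^{d-1}(K)$ be the residue map. If $\psi_0$ and $\psi_1$ are forms over $K$ and $\psi=\psi_0\perp\langle t\rangle\psi_1$ lies in $I^d(K((t)))$, then $\psi_1\in I^{d-1}(K)$ and
\begin{equation}\label{eq:resid}
\partial\, e_d(\psi)=e_{d-1}(\psi_1),
\end{equation}
as one checks on Pfister forms.

\subsection{Classifying spaces}\label{par:class}
Let $\Gamma$ be a linear algebraic group over $F$, possibly disconnected. Let $U$ be an open subset of a representation of $\Gamma$, with complement of codimension at least $3$, such that there is a $\Gamma$-torsor $U\to X=U/\Gamma$. By Kahn \cite[Thm.1.1]{Ka96} the group $\CH^2(X)$ embeds in $H^4_{\text{\'et}}(X,\Z(2))$ with cokernel $H^0_{\rm Zar}(X,\mathcal H^3(\Q/\Z(2)))$. By Totaro \cite[Part~I, App.~C]{GMS} this cokernel is $\Inv^3(\Gamma)$. Neither the subgroup nor the cokernel changes if we pass to a vector bundle or remove a closed subset of codimension at least $3$. So $H^4(B\Gamma):=H^4_{\text{\'et}}(X,\Z(2))$ does not depend on $U$, and there is an exact sequence, contravariant in $\Gamma$,
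\begin{equation}\label{eq:exact}
0\to\CH^2(B\Gamma)\to H^4(B\Gamma)\to\Inv^3(\Gamma)\to0.
\end{equation}
We use the following facts.

(a) The group $\CH^2(B\Gamma)$ is generated by the classes $c_2(V)$ and $c_1(V)c_1(V')$, where $V$ and $V'$ are representations of $\Gamma$ \cite[Cor.3.2]{To}.

(b) A class in $H^3_{\text{\'et}}(X,\Z/N\Z)$ defines an invariant of $\Gamma$. Up to sign, this invariant is the image of the Bockstein of the class, which is a {\em torsion} element of $H^4(B\Gamma)$.

(c) If $\Gamma$ is semisimple with maximal torus $T$ and Weyl group $W$, then restriction to $T$ identifies $H^4(B\Gamma)$ with $Q(\Gamma)=S^2(T^*)^W$ \cite[\S3]{Mer}. The image of $\CH^2(B\Gamma)$ is denoted by $\Dec(\Gamma)$.

(d) If $\Gamma$ is simple and simply connected, then $Q(\Gamma)=\Z q$, where $q$ is the normalized Killing form, and $c_2(V)=-N(V)q$, where $N(V)$ is the {\em Dynkin index} \cite[Part~II]{GMS}. For $\gSL_2$ one has $N(V)=\frac12\sum w^2$, the sum being taken over the weights $w\in\Z$ of $V$. For $\gSpin_{2l}$, $l\ge4$, the vector representation has index $2$, and the invariant given by $q$ is $e_3$ of the quadratic form associated with a torsor \cite[\S31.B]{KMRT}.

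\begin{lemma}\label{lem:crit}
Let $j\colon\gSL_2\to\Gamma$ and $\rho\colon\Gamma\to\gSpin_{2l}$, $l\ge4$, be homomorphisms, and let $b\ge1$. Assume that
\begin{enumerate}
\item the vector representation of $\gSpin_{2l}$ restricted along $\rho j$ has index $2b$;
\item every representation of $\Gamma$ restricted along $j$ has index divisible by $2b$.
\end{enumerate}
Then the invariant $\rho^*(e_3)\in\Inv^3(\Gamma)$ is not defined by a class in $H^3_{\text{\rm\'et}}(X,\Z/N\Z)$, for any $N$.
\end{lemma}

\begin{proof}
Otherwise, by (b) and \eqref{eq:exact}, there is a torsion element $\Theta\in H^4(B\Gamma)$ such that $\rho^*(q)-\Theta\in\CH^2(B\Gamma)$. We restrict this element to $H^4(B\gSL_2)=\Z q$. The class $\Theta$ goes to $0$, and $\rho^*(q)$ goes to $bq$ by (1) and (d). On the other hand, by (a) and (2) the image of $\CH^2(B\Gamma)$ is contained in $2b\Z q$, a contradiction.
\end{proof}

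We will also use the standard lifting criterion: an orthogonal representation of a connected reductive group with nonzero weights $\pm w_1,\ldots,\pm w_k$ lifts to the spinor group if and only if $w_1+\ldots+w_k\in2T^*$.

\section{Divided powers and trace forms}\label{sec:two}

In this section we define $\Delta$ and show that it vanishes on decomposable algebras. Until Section~\ref{sec:ab} the integers $m$ and $n$ are powers of $2$ with $2\le m<n$. By an {\em $(n,m)$-algebra} we mean a central simple algebra of degree $n$ and exponent dividing $m$. These algebras are classified by $H^1(K,\gGL_n/\gmu_m)$. The map $H^1(K,\gSL_n/\gmu_m)\to H^1(K,\gGL_n/\gmu_m)$ is surjective by Hilbert's Theorem~90.

\subsection{Divided powers}
For $x\in K_2^M(K)\otimes\Q$ set $x^{[i]}=x^i/i!$. A {\em lift} of a central simple algebra $B$ is an element $x\in K_2^M(K)\otimes\Q$ which maps to $[B]\in H^2(K)$.

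\begin{lemma}\label{lem:integral}
{\rm(1)} If $x$ is integral, then so is $x^{[i]}$.

{\rm(2)} If $x$ is a lift of an algebra of degree $k$, then $k\,x^{[i]}$ is integral.
\end{lemma}

\begin{proof}
(1) Write $x$ as a sum of symbols. The square of a symbol is torsion, so $x^{[i]}$ is the $i$-th elementary symmetric function of these symbols.

(2) Let $L/K$ be a splitting field of degree dividing $k$. Then $x_L$ is integral, and so is $x_L^{[i]}$ by (1). Its norm is $[L:K]\,x^{[i]}$.
\end{proof}

\begin{dfn}\label{dfn:gamma}
Let $s\ge2$ be such that $2m^{s-1}$ divides $n$. For an $(n,m)$-algebra $A$ with a lift $x$, we denote by $\gamma_s(A)$ the class of $\frac n2\,x^{[s]}$ in $H^{2s}(K)$.
\end{dfn}

This class does not depend on the lift. Indeed, if $z$ is integral, then
\[
\tfrac n2(x+z)^{[s]}-\tfrac n2x^{[s]}=\sum_{i<s}\tfrac{n}{2m^i}\,(mx)^{[i]}z^{[s-i]}
\]
is integral, because $mx$ is. By Lemma~\ref{lem:integral}(2) we have $2\gamma_s(A)=0$. Note that $\gamma_2$ is always defined.

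\subsection{Trace forms}\label{par:trace}
Let $\tau_B$ be the quadratic form $y\mapsto\Trd(y^2)$ on a central simple algebra $B$. We have $\tau_{B\otimes B'}=\tau_B\otimes\tau_{B'}$. If $B$ has even degree $k$, then by \cite{LM} (recall that all elements of $F$ are squares)
\begin{equation}\label{eq:hasse}
\tau_B\in I^2(K)\quad\text{and}\quad e_2(\tau_B)=\tfrac k2[B].
\end{equation}
If $B=(a,a')_k$ with $k$ even and with standard generators $u,v$, then $\tau_B$ pairs the line spanned by $u^iv^j$ with the line spanned by $u^{-i}v^{-j}$. Only the four monomials with $i,j\in\{0,k/2\}$ contribute to the Witt class, so
\begin{equation}\label{eq:symbol}
\tau_B=\pf{a,a'}\quad\text{in }W(K).
\end{equation}

\begin{lemma}\label{lem:I4}
For every $(n,m)$-algebra $A$ over $K$ we have $\tau_A\in I^4(K)$.
\end{lemma}

\begin{proof}
Let $G=\gSL_n/\gmu_m$. The form $\tau_A$ is the twist of the orthogonal representation $M_n(F)$ of $G$ by a torsor. The half-sum of the positive roots restricts to the center $\gmu_n$ of $\gSL_n$ as the character $n(n-1)/2$, which is divisible by $m$. Hence, the representation lifts to $\rho\colon G\to\gSpin_{n^2}$, and $\tau_A\in I^3(K)$.

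The index of $M_n(F)$ is $2n$, so $\rho^*(q)=nq\in Q(G)$. The exterior power $\Lambda^{n/2}F^n$ is a representation of $G$ of index $\binom{n-2}{n/2-1}$, which is an odd multiple of $n/2$. Therefore, $\frac n2q\in\Dec(G)$. By \eqref{eq:exact} we obtain $e_3(\tau_A)=0$.
\end{proof}

\begin{dfn}
For an $(n,m)$-algebra $A$ over $K$ we set
\[
\Delta(A)=e_4(\tau_A)-\gamma_2(A)\in H^4(K,\Z/2\Z).
\]
\end{dfn}

\begin{proposition}\label{prop:vanish}
If an $(n,m)$-algebra $A$ is decomposable or cyclic, then $\Delta(A)=0$.
\end{proposition}

\begin{proof}
Let $A=A_1\otimes A_2$, where $A_i$ has degree $k_i\ge2$ and a lift $x_i$. The elements $k_ix_i$ are integral, and by \eqref{eq:hasse} the class $e_2(\tau_{A_i})$ is represented by $\frac12(k_ix_i)$. Hence, $e_4(\tau_A)$ is represented by $\frac12(k_1x_1)(k_2x_2)=\frac n2x_1x_2$. The class $\gamma_2(A)$ is represented by
\[
\tfrac n2x_1^{[2]}+\tfrac n2x_1x_2+\tfrac n2x_2^{[2]}.
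\]
Both $k_1$ and $k_2$ divide $n/2$, so the first and the last terms are integral by Lemma~\ref{lem:integral}(2). Thus $\Delta(A)=0$.

Let $A=(a,a')_n$. Its lift $\frac1n\{a,a'\}$ has square zero, so $\gamma_2(A)=0$. By \eqref{eq:symbol} and Lemma~\ref{lem:I4} the form $\tau_A$ is Witt equivalent to a $2$-fold Pfister form lying in $I^4(K)$, so it is hyperbolic.
\end{proof}

\section{The centralizer}\label{sec:cent}

In this section we assume that $m<n<m^2$. So we have
\[
n=mb,\qquad b\ge2,\qquad 2b\mid m.
\]
We introduce a subgroup $C\subset\gGL_n/\gmu_m$ and show that it satisfies the hypotheses of Lemma~\ref{lem:crit}.

\subsection{The group}\label{par:group}
Write $F^n=\bigoplus_{i\in\Z/m\Z}V_i$ with $V_i=F^b$, and let $\sigma$ be the permutation matrix which takes each $V_i$ identically to $V_{i+1}$. Set
\[
\widetilde C=\Big(\prod_i\gGL(V_i)\Big)\rtimes\langle\sigma\rangle\subset\gGL_n,\qquad C=\widetilde C/\gmu_m=C^\circ\rtimes\langle\sigma\rangle .
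\]
Let $\chi\colon C\to\Z/m\Z$ be the projection onto the group of components. Let $j\colon\gSL_2\to C$ be given by the standard embedding $\gSL_2\subset\gGL(V_0)$.

Let $\zeta$ be a primitive $m$-th root of unity, and let $z\in\widetilde C$ act on $V_i$ by $\zeta^i$. Then $z^m=1$ and
\begin{equation}\label{eq:comm}
zyz^{-1}y^{-1}=\zeta^{\chi(y)}\quad\text{for all }y\in\widetilde C,
\end{equation}
so the image of $z$ is central in $C$. The eigenspaces of $z$ in $M_n(F)$ are the representations
\[
P_k=\bigoplus_{i\in\Z/m\Z}\Hom(V_i,V_{i+k}),\qquad k\in\Z/m\Z,
\]
of $C$. The trace form pairs $P_k$ with $P_{-k}$. In particular, $P=P_{m/2}$ is an orthogonal representation of $C$ of dimension $mb^2\ge16$.

For $\lambda\in\Z^b$ let $|\lambda|$ be the sum of the coordinates. The diagonal torus $T$ of $C$ has the character group
\begin{equation}\label{eq:char}
T^*=\Big\{(\lambda_i)_{i\in\Z/m\Z}\ \Big|\ \lambda_i\in\Z^b,\ \sum_i|\lambda_i|\equiv0\bmod m\Big\}.
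\end{equation}

\begin{lemma}\label{lem:spin}
The representation $P$ lifts to a homomorphism $\rho\colon C\to\gSpin(P)$. The restriction of $P$ along $j$ has index $2b$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the determinant character of $V_i$. The sum of the weights of the maximal totally isotropic subspace $\bigoplus_{0\le i<m/2}\Hom(V_i,V_{i+m/2})$ is
\[
b\sum_{0\le i<m/2}(\delta_{i+m/2}-\delta_i).
\]
It lies in $2T^*$, since $b$ is even. So there is a lift $\rho^\circ$ on $C^\circ$. It is unique, since $C^\circ$ is connected.

As an orthogonal representation of $\langle\sigma\rangle$ we have $P=R\otimes\End(F^b)$, where $R$ is the regular representation with the form pairing the $i$-th and the $(i+m/2)$-th basis vectors, and $\sigma$ acts trivially on $\End(F^b)$. So $P$ is the orthogonal sum of $b^2$ copies of $R$, which is the hyperbolic space on $R^{\oplus b^2/2}$. Since $b^2/2$ is even, the determinant of $R^{\oplus b^2/2}$ is the square of a character. Hence, $\langle\sigma\rangle$ lifts to $\gSpin(P)$ as well. Let $\tilde\sigma$ be the image of $\sigma$. By uniqueness, $\tilde\sigma\rho^\circ(y)\tilde\sigma^{-1}=\rho^\circ(\sigma y\sigma^{-1})$ for $y\in C^\circ$, so the two lifts define a lift on $C^\circ\rtimes\langle\sigma\rangle$.

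Finally, $\gSL_2$ acts nontrivially only on $\Hom(V_0,V_{m/2})$ and on $\Hom(V_{m/2},V_0)$. Each of them is the sum of $b$ copies of the standard representation and a trivial one.
\end{proof}

\subsection{Orbit sums}
For $\lambda=(\ell_1,\ldots,\ell_b)\in\Z^b$ let $O(\lambda)$ be its orbit under the symmetric group $S_b$. We set
\[
o(\lambda)=\#O(\lambda),\qquad \nu(\lambda)=\tfrac12\sum_{\mu\in O(\lambda)}(\mu_1-\mu_2)^2,\qquad g(\lambda)=\gcd(b,|\lambda|).
\]
The number $\nu(\lambda)$ is an integer. Averaging over all pairs of coordinates we obtain
\begin{equation}\label{eq:nu}
b(b-1)\,\nu(\lambda)=o(\lambda)\Big(b\sum_u\ell_u^2-|\lambda|^2\Big).
\end{equation}

\begin{lemma}\label{lem:orbit}
Write $o=o(\lambda)$, $\nu=\nu(\lambda)$ and $g=g(\lambda)$.

{\rm(1)} If $g<b$, then $b/g$ divides $o$, $g$ divides $\nu$, and $og/b\equiv\nu/g\bmod2$.

{\rm(2)} If $g=b$, then $2b$ divides $\nu$.
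\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_k$ be the multiplicities of the distinct coordinates of $\lambda$, and let $h$ be their greatest common divisor, a power of $2$ dividing $b$. Each $or_i/b$ is a multinomial coefficient, so $o=(b/h)o'$ for an integer $o'$. We can write $|\lambda|=hp_1$ and $\sum_u\ell_u^2=hp_2$ with integers $p_1\equiv p_2\bmod2$. Then \eqref{eq:nu} becomes
\[
(b-1)\nu=o'(bp_2-hp_1^2).
\]

(1) We have $g=2^vh$, where $v=v_2(p_1)$. So $og/b=2^vo'$ and
\[
(b-1)\tfrac\nu g=o'\Big(\tfrac bg\,p_2-\tfrac{p_1^2}{2^v}\Big).
\]
Here $b/g$ is even and $p_1^2/2^v$ is an odd multiple of $2^v$. Hence, the right hand side is an integer congruent to $2^vo'$ modulo $2$. Since $b-1$ is odd, the claim follows.

(2) If $h=b$, then all coordinates of $\lambda$ are equal and $\nu=0$. If $h<b$, then $b\mid hp_1$ implies that $p_1$ and $p_2$ are even. So both $bp_2$ and $hp_1^2$ are divisible by $2b$.
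\end{proof}

The following proposition is the only place where we need the assumption $n<m^2$.

\begin{proposition}\label{prop:index}
The restriction along $j$ of any representation of $C$ has index divisible by $2b$.
\end{proposition}

\begin{proof}
The character of a representation of $C$ is a sum of orbit sums for the action of the wreath product $S_b\wr\Z/m\Z$ on $T^*$. So it is enough to consider the orbit of one element $(\lambda_i)\in T^*$. We write $o_i$, $\nu_i$, $g_i$ for $o(\lambda_i)$, $\nu(\lambda_i)$, $g(\lambda_i)$. Let $d\mid m$ be the least period of the sequence of sets $O(\lambda_i)$. The orbit is the disjoint union of $d$ cyclic shifts of $\prod_iO(\lambda_i)$, so its contribution to the index is
\[
N=\sum_{i=0}^{d-1}N_i,\qquad\text{where}\quad N_i=\nu_i\prod_{k\in\Z/m\Z,\ k\ne i}o_k .
\]

Let $g=\min_ig_i$. If $g=b$, then all $\nu_i$ are divisible by $2b$ by Lemma~\ref{lem:orbit}(2), and we are done. Assume that $g<b$, and set
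\[
J=\{i\in\Z/m\Z\mid g_i=g\}.
\]
This is the set of those $i$ for which the integer $|\lambda_i|/g$ is odd. Since $2g$ divides $m$, it follows from \eqref{eq:char} that $\#J$ is even.

By Lemma~\ref{lem:orbit} every $\nu_i$ is divisible by $g$, and $o_k$ is divisible by $b/g$ for $k\in J$. Hence, if $J\setminus\{i\}$ has at least two elements, then $N_i$ is divisible by $g(b/g)^2$, which is a multiple of $2b$. It remains to consider the case $J=\{i,i'\}$ and the terms indexed by $J$. The set $J$ is stable under translation by $d$, so either $d=m$ or $d=m/2$.

If $d=m$, then both terms occur in $N$, and
\[
N_i+N_{i'}=b\Big(\tfrac{\nu_i}{g}\cdot\tfrac{o_{i'}g}{b}+\tfrac{\nu_{i'}}{g}\cdot\tfrac{o_ig}{b}\Big)\prod_{k\notin J}o_k .
\]
The two summands in the parentheses have the same parity by Lemma~\ref{lem:orbit}(1). So $2b$ divides $N$.

If $d=m/2$, then exactly one of the indices $0,\ldots,d-1$ lies in $J$. Therefore, $\Sigma=\sum_{k=0}^{d-1}|\lambda_k|$ is an odd multiple of $g$. By \eqref{eq:char} we have $2\Sigma\equiv0\bmod m$. So $\Sigma$ is divisible by $m/2$, hence, by $b$ and by $2g$. Thus this case does not occur.
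\end{proof}

\section{The residue}\label{sec:res}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $m$ and $n$ be powers of $2$ with $m<n<m^2$. Then the invariant $\Delta$ vanishes on all decomposable and on all cyclic $(n,m)$-algebras, but there is an $(n,m)$-algebra $A'$ over a field extension of $F$ such that $\Delta(A')\ne0$.
\end{theorem}

\begin{proof}
The vanishing is Proposition~\ref{prop:vanish}. To find $A'$ we use the group $C$ of \ref{par:group}.

\noindent
Step 1. Let $E$ be a $C$-torsor over a field $K$. Twisting $M_n(F)=\bigoplus_kP_k$ by $E$ we obtain a graded $(n,m)$-algebra $A=\bigoplus_kA_k$. Its Brauer class is the image of $E$ under the connecting map for
\begin{equation}\label{eq:ext}
1\to\gmu_m\to\widetilde C\to C\to1 .
\end{equation}
Let $\varphi_E$ be the restriction of $\tau_A$ to $A_{m/2}$, and let $c\in K^\times$ represent the class $\chi(E)\in H^1(K,\Z/m\Z)=K^\times/K^{\times m}$.

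By Lemma~\ref{lem:spin} we have $\varphi_E\in I^3(K)$, and $E\mapsto e_3(\varphi_E)$ is the invariant $\rho^*(e_3)$. The extension \eqref{eq:ext} and the character $\chi$ define classes in $H^2_{\text{\'et}}(X,\Z/m\Z)$ and $H^1_{\text{\'et}}(X,\Z/m\Z)$, where $X=U/C$. So the invariant
\[
\theta\colon E\mapsto\tfrac b2\,[A]\cdot\{c\}\in H^3(K)
\]
is defined by a class in $H^3_{\text{\'et}}(X,\Z/m\Z)$. By Lemma~\ref{lem:spin} and Proposition~\ref{prop:index} we can apply Lemma~\ref{lem:crit}, which gives
\begin{equation}\label{eq:differ}
\rho^*(e_3)\ne\pm\theta\quad\text{in }\Inv^3(C).
\end{equation}

\noindent
Step 2. Since $z$ is central in $C$, multiplication is a homomorphism $C\times\langle z\rangle\to C$. Let $E'$ be the $C$-torsor over $K((t))$ obtained from $E$ and from the $\langle z\rangle$-torsor $K((t^{1/m}))$. Let $A'$ be the corresponding $(n,m)$-algebra. For a suitable choice of the generator of the Galois group,
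\[
A'=\bigoplus_{k=0}^{m-1}A_k\otimes_K t^{k/m}K((t))\ \subset\ A\otimes_KK((t^{1/m})).
\]
The summands with indices $k$ and $m-k$, $0<k<m/2$, form a hyperbolic subspace for the trace form. Hence, $\tau_{A'}$ is Witt equivalent to $\tau_A|_{A_0}\perp\langle t\rangle\varphi_E$. By \eqref{eq:resid} we obtain
\[
\partial\,e_4(\tau_{A'})=e_3(\varphi_E).
\]

\noindent
Step 3. The cocycle of $E'$ is a product of two commuting cocycles with values in $C$. Its image under the connecting map for \eqref{eq:ext} is the sum of their images and of their cup-product for the commutator pairing. The image of the second cocycle is trivial, since $z^m=1$ in $\widetilde C$. So by \eqref{eq:comm} we have
\[
[A']=[A]\pm\tfrac1m\{c,t\},
\]
with a sign which does not depend on $E$. If $x$ is a lift of $A$, then $x\pm\frac1m\{c,t\}$ is a lift of $A'$, and $\gamma_2(A')$ is represented by
\[
\tfrac n2\,x^{[2]}\pm\tfrac b2\,x\cdot\{c,t\}.
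\]
The first term is defined over $K$. Therefore, $\partial\gamma_2(A')=\pm\theta(E)$.

Combining Steps 2 and 3 we get $\partial\Delta(A')=e_3(\varphi_E)\mp\theta(E)$. By \eqref{eq:differ} this class is nonzero for some $K$ and $E$. Hence, $\Delta(A')\ne0$.
\end{proof}

\begin{remark}
The algebra $A'$ remains indecomposable and noncyclic over every field extension which is injective on $H^4(\,\cdot\,,\Z/2\Z)$, e.g., over every extension of odd degree.

For $n=m^2$ the case $d=m/2$ in the proof of Proposition~\ref{prop:index} does occur. For $n=4$ and $m=2$ we have $\Delta=0$, since by Albert's theorem every $(4,2)$-algebra is decomposable. We have not determined whether $\Delta=0$ for all $n\ge m^2$.
\end{remark}

\section{Abelian subgroups}\label{sec:ab}

In this section $m\mid n$ are arbitrary positive integers and $G=\gSL_n/\gmu_m$.

\begin{lemma}\label{lem:abelian}
If a $G$-torsor over $K$ comes from a closed abelian subgroup $S\subset G$, then its algebra is a tensor product of a matrix algebra and of symbol algebras of degrees dividing $m$.
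\end{lemma}

\begin{proof}
The group $S$ is a product of a vector group, a split torus and a finite group, so we may assume that it is finite. The class of its projective representation in $H^2(S,F^\times)=\Hom(\Lambda^2S,F^\times)$ is the commutator pairing, which takes values in $\gmu_m$. The quotient of $S$ by the radical of this pairing is an orthogonal sum of hyperbolic planes $(\Z/k_i\Z)^2$ with $k_i\mid m$. Hence, the Brauer class of the algebra is that of a product $\bigotimes_i(a_i,a_i')_{k_i}$. All irreducible projective representations of $S$ with the given class have dimension $\prod_ik_i$, so this number divides $n$. An algebra is determined by its class and its degree, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $e=v_2(m)\ge1$ and $r=v_2(n)$, and assume that $e$ does not divide $r$. Then $G=\gSL_n/\gmu_m$ has a nonzero cohomological invariant of order $2$ and of degree at most $2\lceil r/e\rceil$ whose restriction to every closed abelian subgroup of $G$ is zero. If $r<2e$, there is such an invariant of degree $4$.
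\end{theorem}

\begin{proof}
The $2$-primary component of the algebra of a $G$-torsor is a $(2^r,2^e)$-algebra, and every $(2^r,2^e)$-algebra occurs in this way. The $2$-primary component of an algebra as in Lemma~\ref{lem:abelian} is again of that shape. So we may assume that $m=2^e$ and $n=2^r$, and it suffices to find a nonzero invariant of $(n,m)$-algebras which vanishes on the algebras of Lemma~\ref{lem:abelian}. Writing the matrix algebra as a product of copies of $(1,1)_2$, we can present such an algebra as
\begin{equation}\label{eq:standard}
A=\bigotimes_{i=1}^l(a_i,a_i')_{k_i},\qquad 2\le k_i\le m,\qquad k_1\cdots k_l=n.
\end{equation}
Set $s=\lceil r/e\rceil\ge2$. Then $n=m^{s-1}b$ with $2\le b<m$, and $l\ge s$ in \eqref{eq:standard}. If $s=2$, we take $\Delta$ and apply Theorem~\ref{thm:main}.

Let $s\ge3$. By \eqref{eq:symbol} the trace form of the algebra \eqref{eq:standard} is Witt equivalent to $\pf{a_1,a_1',\ldots,a_l,a_l'}$, so it lies in $I^{2s}$. Let $d\le2s$ be the largest integer such that the trace forms of all $(n,m)$-algebras over all extensions of $F$ lie in $I^d$. If $d<2s$, then $A\mapsto e_d(\tau_A)$ is a nonzero invariant which vanishes on \eqref{eq:standard}, and we are done.

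Assume that $d=2s$, and consider the invariant
\[
\Delta_s(A)=e_{2s}(\tau_A)-\gamma_s(A).
\]
For the algebra \eqref{eq:standard} the class $\gamma_s(A)$ is represented by
\[
\sum_{\#J=s}\frac{n}{2\prod_{i\in J}k_i}\,\prod_{i\in J}\{a_i,a_i'\}.
\]
If $l>s$, then all coefficients are integers, and both $\gamma_s(A)$ and $e_{2s}(\tau_A)$ vanish. If $l=s$, then both are equal to $\frac12\{a_1,a_1',\ldots,a_s,a_s'\}$. So $\Delta_s$ vanishes on \eqref{eq:standard}.

To show that $\Delta_s\ne0$, we use Theorem~\ref{thm:main} to choose an $(mb,m)$-algebra $B$ over a field $K$ with $\Delta(B)\ne0$. Let $x$ be a lift of $B$. Over the field of iterated Laurent series over $K$ in the variables $t_1,t_1',\ldots,t_{s-2},t_{s-2}'$ consider the $(n,m)$-algebra
\[
A=B\otimes(t_1,t_1')_m\otimes\cdots\otimes(t_{s-2},t_{s-2}')_m .
\]
We take the residues with respect to all the variables. The class $e_{2s}(\tau_A)$ goes to $e_4(\tau_B)$. In the expansion of $\frac n2\big(x+\frac1m\sum_i\{t_i,t_i'\}\big)^{[s]}$ the only term which involves all the variables is
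\[
\tfrac{mb}2\,x^{[2]}\cdot\{t_1,t_1',\ldots,t_{s-2},t_{s-2}'\},
\]
so $\gamma_s(A)$ goes to $\gamma_2(B)$. Hence, $\Delta_s(A)$ goes to $\Delta(B)\ne0$.
\end{proof}

\end{document}
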